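\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{A short proof of the expected Euler characteristic formula for the
largest eigenvalue of a real non-central Wishart matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takayama, Jiu, Kuriki and Zhang approximated the upper tail of the largest
eigenvalue of a real Wishart matrix by an expected Euler characteristic, which
they expressed as a definite integral. We give a short proof of their formula,
valid for every matrix density, without Morse theory. The excursion set is
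shrunk explicitly onto a real projective space, and one change of variables
then yields the integral.
\end{abstract}

\begin{keyword}
Deformation retraction\sep
Euler characteristic method\sep
real non-central Wishart distributions.
\MSC[2020] 62H10 \sep 60B20
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $n\ge m\ge 2$, and let $A$ be a real $m\times n$ matrix whose columns are
independent Gaussian vectors with means $\mu_1,\ldots,\mu_n$ and a common
positive definite covariance matrix $\Sigma$. Then $W=AA^\top$ has the real
Wishart distribution $\mathcal{W}_m(n,\Sigma;\Omega)$ with
$\Omega=\Sigma^{-1}\sum_i\mu_i\mu_i^\top$, called non-central if $\Omega\neq0$.
We write $\lambda_1(W)\ge\cdots\ge\lambda_m(W)$ for its eigenvalues.

The upper tail of $\lambda_1(W)$ governs the size and the power of the largest
root test. For $\Omega=0$, the distribution function is expressed by a
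hypergeometric function of a matrix argument (Muirhead~\cite{Muirhead}), which
Hashiguchi et al.~\cite{HNTT} evaluated through differential equations. For
$\Omega\ne0$, series expansions such as that of Hayakawa~\cite{Hayakawa} are
hard to use numerically.

The Euler characteristic method of Adler~\cite{Adler} and
Worsley~\cite{Worsley} offers an approximation. Since $\lambda_1(W)^{1/2}$ is
the maximum of $g^\top Ah$ over unit vectors $g$ and $h$, one replaces
$\Pr(\lambda_1(W)\ge x^2)$ by the expected Euler characteristic of the
excursion set $M_x$ on which $g^\top Ah\ge x$. Kuriki and
Takemura~\cite{KT2001,KT2008} treated orthogonally invariant matrices.
Takayama, Jiu, Kuriki and Zhang~\cite[Theorem~1]{TJKZ} obtained an integral
formula for $\E[\chi(M_x)]$ when $A$ has a general smooth density. Their proof
locates the critical points of $g^\top Ah$, computes the Hessians and their
determinants, and applies Morse's theorem for manifolds with boundary. It then
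constructs one coordinate system for each singular value, quotes the Jacobian
from~\cite{TK1999}, and reassembles the $m$ domains of integration. The later
treatment of invariant ensembles by Kuriki~\cite{Kuriki} also rests on Morse's
theorem, and it takes the joint density of the eigenvalues as known.

In this paper, we prove the formula of~\cite{TJKZ} with no critical points and
no Hessians. The main observation is that $M_x$ is determined by one quadratic
inequality on $\R^{m+n}$, and that a solution stays a solution when its two
components are rescaled to unit length. We can therefore shrink the negative
directions of the quadratic form along straight lines. This retracts $M_x$
onto $\mathbb{RP}^{k-1}$, where $k$ is the number of singular values of $A$
that are at least $x$. The integral then follows from a single change of
variables, whose Jacobian we compute in a few lines. Besides linear algebra and
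the homotopy invariance of $\chi$, the only tool is the change of variables
formula for maps that are not one-to-one. The smoothness and Morse assumptions
of~\cite{TJKZ} are not needed.

Several ingredients have earlier sources. The retraction of the nonnegative set
of a quadratic form on a sphere onto a subsphere is classical; it underlies the
work of Agrachev~\cite{Agrachev} and is recalled by
Basu~\cite[Section~3.1]{Basu}. Our contribution is to transfer it to the
product of two spheres and to base the proof on it. The decomposition
\eqref{eq:Phi} below and its Jacobian are those used in~\cite{TK1999,TJKZ}.
Counting preimages by a change of variables is the idea behind the Kac--Rice
formula~\cite{AT}, and Edelman, Kostlan and Shub~\cite{EKS} used it with a
partial Schur decomposition to count real eigenvalues.

The retraction shows that $\E[\chi(M_x)]$ is the probability that $k$ is odd.
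This recovers the alternating sum of tail probabilities noted in~\cite{TJKZ},
and gives
\[
 0\le \Pr(\lambda_1(W)\ge x^2)-\E[\chi(M_x)]\le\Pr(\lambda_2(W)\ge x^2).
\]
For $\Omega=0$, error estimates are given in~\cite{KT2001,KT2008} and, for the
related tube method with general $\Sigma$, in~\cite{KTT}. That the last
probability is always negligible was conjectured in~\cite{TJKZ} and proved
there for $m=2$ when $\Sigma$ or $\Sigma\Omega$ has distinct eigenvalues. As a
complement to the main proof, we record the general statement.

\begin{lemma}
\label{lem:tail}
Fix any $m,n,\Sigma,\Omega$ as above, and let $\tau^2$ be the largest
eigenvalue of $\Sigma$. Then
\[
 \frac{\Pr(\lambda_2(W)\ge x^2)}{\Pr(\lambda_1(W)\ge x^2)}
 \le\exp\left(-\frac{x^2}{2\tau^2}+O(x)\right)\quad\text{as }x\to\infty.
\]
\end{lemma}

Section~\ref{sec:expectation} contains the whole proof of the integral formula
and does not depend on the other parts of the paper. In Section~\ref{sec:case},
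we write out the case $m=n=2$ and check it against a direct calculation.
Lemma~\ref{lem:tail} is proved in \ref{app:tail}, and the closed form for the
central case with a scalar covariance is deduced in \ref{app:central}.

\section{Expectation of the Euler characteristic}
\label{sec:expectation}

Fix $n\ge m\ge2$ and $x>0$. For a real $m\times n$ matrix $A$, set
\[
 M=\{hg^\top\mid g\in S^{m-1},\ h\in S^{n-1}\},\qquad
 M_x=\{hg^\top\in M\mid g^\top Ah\ge x\}.
\]
We identify $M$ with the quotient of $S^{m-1}\times S^{n-1}$ by
$(g,h)\sim(-g,-h)$. Let $\sigma_1\ge\cdots\ge\sigma_m\ge0$ be the singular
values of $A$, and let $k=k(A)$ be the number of indices $i$ with
$\sigma_i\ge x$. The singular value decomposition provides orthonormal bases
$g_1,\ldots,g_m$ of $\R^m$ and $h_1,\ldots,h_n$ of $\R^n$ such that
\[
 Ah_i=\sigma_ig_i,\quad A^\top g_i=\sigma_ih_i\quad(i\le m),\qquad
 Ah_j=0\quad(j>m).
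\]

\begin{proposition}
\label{prop:retract}
For every $A$, the set $M_x$ is empty if $k=0$, and it deformation retracts
onto a copy of $\mathbb{RP}^{k-1}$ if $k\ge1$. In particular,
\begin{equation}
\label{eq:chi}
 \chi(M_x)=\sum_{i=1}^{k}(-1)^{i-1}.
\end{equation}
\end{proposition}

\begin{proof}
On $\R^m\times\R^n$, consider the quadratic form
\[
 q(a,b)=2a^\top Ab-x\bigl(\|a\|^2+\|b\|^2\bigr),
\]
and put $Z=\{z\in S^{m-1}\times S^{n-1}\mid q(z)\ge0\}$, so that
$M_x=Z/\{\pm1\}$. If $(a,b)\ne0$ and $q(a,b)\ge0$, then
\[
 2a^\top Ab\ \ge\ x\bigl(\|a\|^2+\|b\|^2\bigr)\ \ge\ 2x\|a\|\,\|b\|,
\]
and the middle term is positive. Hence $a\neq0$, $b\ne0$, and
$\nu(a,b):=(a/\|a\|,\,b/\|b\|)$ belongs to $Z$.

The matrix of $q$ has the orthogonal eigenbasis consisting of $(g_i,\pm h_i)$,
$i\le m$, with eigenvalues $\pm\sigma_i-x$, and $(0,h_j)$, $j>m$, with
eigenvalue $-x$. Let $V$ be the span of $(g_1,h_1),\ldots,(g_k,h_k)$. Then $q$
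is nonnegative on $V$ and negative definite on $V^\perp$. Write $z\in Z$ as
$z_++z_-$ with $z_+\in V$ and $z_-\in V^\perp$. Since $q(z)\ge0$, we have
$z_+\ne0$; in particular, $Z$ is empty if $k=0$. Moreover,
\[
 q(z_++tz_-)=q(z_+)+t^2q(z_-)\ge q(z)\ge0,\qquad 0\le t\le1.
\]
Thus $r_t(z)=\nu(z_++tz_-)$ is a homotopy of maps $Z\to Z$. It fixes $Z\cap V$
pointwise, and $r_1$ is the identity. The two components of a vector in $V$
have equal length, so $Z\cap V$ is the sphere of radius $\sqrt2$ in $V$, and it
contains $r_0(Z)$. As $r_t(-z)=-r_t(z)$, the homotopy descends to a deformation
retraction of $M_x$ onto $S^{k-1}/\{\pm1\}=\mathbb{RP}^{k-1}$. This space has
one cell in each dimension $0,\ldots,k-1$, which gives~\eqref{eq:chi}.
\end{proof}

Next, complete each $g\in S^{m-1}$ to $(g,G)\in O(m)$ and each $h\in S^{n-1}$
to $(h,H)\in O(n)$, where the frames $G=G(g)$ and $H=H(h)$ are Borel
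measurable. Let
\[
 X=(0,\infty)\times S^{m-1}\times S^{n-1}\times\R^{(m-1)\times(n-1)}
\]
with the product metric; its dimension is $mn$. On $X$, define
\begin{equation}
\label{eq:Phi}
 \Phi(\sigma,g,h,B)=\sigma gh^\top+GBH^\top,\qquad
 J(\sigma,B)=\sigma^{n-m}\det\bigl(\sigma^2I_{m-1}-BB^\top\bigr).
\end{equation}

\begin{lemma}
\label{lem:jacobian}
Wherever $G$ and $H$ are smooth, $|\det d\Phi|=|J|$.
\end{lemma}

\begin{proof}
Put $u=G^\top dg$ and $v=H^\top dh$, so that $(d\sigma,u,v,dB)$ are orthonormal
coordinates on the tangent space of $X$. Differentiating the orthogonality
relations gives $g^\top dg=h^\top dh=0$, $g^\top dG=-u^\top$ and
$h^\top dH=-v^\top$. Hence
\[
 (g,G)^\top\,d\Phi\,(h,H)=
 \begin{pmatrix}
 d\sigma & (\sigma v-B^\top u)^\top\\
 \sigma u-Bv & dB+G^\top dG\,B+B\,dH^\top H
 \end{pmatrix}.
\]
The entries of this matrix are orthonormal coordinates on $\R^{m\times n}$, and
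$dG$, $dH$ are linear in $u$, $v$, respectively. So $d\Phi$ is block triangular.
It has identity blocks for $d\sigma$ and $dB$, and the remaining diagonal
block, acting on $(u,v)$, has determinant
\[
 \det\begin{pmatrix}\sigma I_{m-1}&-B\\-B^\top&\sigma I_{n-1}\end{pmatrix}
 =\sigma^{n-1}\det\bigl(\sigma I_{m-1}-\sigma^{-1}BB^\top\bigr)=J. \qedhere
\]
\end{proof}

We use the change of variables formula in the following standard form
(Federer~\cite[Theorem~3.2.5]{Federer}, applied in charts). If $\Phi$ is a
smooth map from an $N$-dimensional Riemannian manifold $X$ to $\R^N$ and $F$ is
a Borel function on $X$, then
\begin{equation}
\label{eq:area}
 \int_X F\,|\det d\Phi|=\int_{\R^N}\ \sum_{y\in\Phi^{-1}(A)}F(y)\ dA,
\end{equation}
provided that $F\ge0$ or that either side is finite for $|F|$.

Let $d\omega$ denote surface measure on a unit sphere. In~\cite{TJKZ}, the
measures $d\omega(g)$ and $d\omega(h)$ are written as the exterior products of
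the entries of $G^\top dg$ and $H^\top dh$.

\begin{theorem}
\label{th:main}
Let $A$ be a real $m\times n$ random matrix with a Borel density $p$, where
$n\ge m\ge2$. For every $x>0$ and every choice of the frames,
\begin{multline}
\label{eq:main}
 \E[\chi(M_x)]=\frac12\int_x^\infty\sigma^{n-m}\,d\sigma
 \int_{\R^{(m-1)\times(n-1)}}dB\int_{S^{m-1}}d\omega(g)\int_{S^{n-1}}d\omega(h)\\
 \times\det\bigl(\sigma^2I_{m-1}-BB^\top\bigr)\,
 p\bigl(\sigma gh^\top+GBH^\top\bigr),
\end{multline}
and the integral converges absolutely.
\end{theorem}

\begin{proof}
For fixed $(\sigma,g,h)$, a change of frames amounts to a substitution
$B\mapsto PBQ^\top$ with $P,Q$ orthogonal, which preserves $dB$ and $J$. We may
therefore choose the frames. Smooth frames exist locally, by the Gram--Schmidt
process. Split each sphere into finitely many Borel pieces, and on each piece
use a frame that extends smoothly to a neighborhood of it. Adding over the
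pieces, we see from Lemma~\ref{lem:jacobian} that \eqref{eq:area} holds for
$\Phi$, with $|J|$ in place of $|\det d\Phi|$.

Almost every $A$ has distinct singular values, since the discriminant of the
characteristic polynomial of $AA^\top$ is a nonzero polynomial in the entries
of $A$. Fix such an $A$. The equation $\Phi(\sigma,g,h,B)=A$ says that
$(g,G)^\top A\,(h,H)=\diag(\sigma,B)$, that is,
\[
 Ah=\sigma g,\qquad A^\top g=\sigma h,\qquad B=G^\top AH.
\]
So there are exactly $2k$ solutions with $\sigma\ge x$, given by
$\sigma=\sigma_i$ and $(g,h)=\pm(g_i,h_i)$ for $i\le k$. At such a solution,
$AA^\top$ is similar to $\diag(\sigma_i^2,BB^\top)$, and thus
\[
 J=\sigma_i^{n-m}\prod_{j\ne i}(\sigma_i^2-\sigma_j^2)
 \quad\text{has the sign}\quad(-1)^{i-1}.
\]
Take $F=\mathbf{1}(\sigma\ge x)\,\sgn(J)\,p(\Phi)$ in \eqref{eq:area}. For
$|F|$, the right-hand side is $2\E[k]\le2m$, which proves absolute convergence.
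For $F$ itself, we obtain
\[
 \int_{X\cap\{\sigma\ge x\}}J\,p(\Phi)
 =\int_{\R^{m\times n}}2\sum_{i=1}^{k(A)}(-1)^{i-1}\,p(A)\,dA
 =2\,\E[\chi(M_x)]
\]
by \eqref{eq:chi}. By Fubini's theorem, this is \eqref{eq:main}.
\end{proof}

The frames are taken only piecewise smooth because a continuous choice on the
whole sphere need not exist; there is none on $S^2$. The formula for the
non-central Wishart matrix is the case
\[
 p(A)=\frac{1}{(2\pi)^{mn/2}\det(\Sigma)^{n/2}}
 \exp\left\{-\frac12\tr\,(A-A_0)^\top\Sigma^{-1}(A-A_0)\right\},
 \qquad A_0=(\mu_1,\ldots,\mu_n).
\]

\section{The case of $m=n=2$}
\label{sec:case}

Here $M$ is a torus. By Proposition~\ref{prop:retract}, $M_x$ is empty,
contractible, or homotopy equivalent to a circle according as $k=0$, $1$, or
$2$. Take $g=(\cos\theta,\sin\theta)^\top$ and
$G=(-\sin\theta,\cos\theta)^\top$, and define $h$ and $H$ in the same way from
an angle $\phi$. Theorem~\ref{th:main} becomes
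\begin{equation}
\label{eq:22}
 \Pr(\sigma_2<x\le\sigma_1)
 =\frac12\int_x^\infty d\sigma\int_{-\infty}^\infty db
 \int_0^{2\pi}d\theta\int_0^{2\pi}d\phi\
 (\sigma^2-b^2)\,p\bigl(\sigma gh^\top+bGH^\top\bigr).
\end{equation}
For Gaussian $p$, this is the integral evaluated numerically in~\cite{TJKZ}.

\begin{example}
Let the entries of $A$ be independent standard Gaussian variables. Then
$p(\Phi)=(2\pi)^{-2}e^{-(\sigma^2+b^2)/2}$, and the right-hand side of
\eqref{eq:22} is
\[
 \sqrt{\pi/2}\int_x^\infty(\sigma^2-1)e^{-\sigma^2/2}\,d\sigma
 =\sqrt{\pi/2}\;xe^{-x^2/2}.
\]
To check this, recall that $(\sigma_1,\sigma_2)$ has the density
$(\sigma_1^2-\sigma_2^2)e^{-(\sigma_1^2+\sigma_2^2)/2}$ on
$\sigma_1>\sigma_2>0$. Writing
$\sigma_1^2-\sigma_2^2=(\sigma_1^2-1)+(1-\sigma_2^2)$ and integrating over
$\sigma_2<x\le\sigma_1$, we find that the left-hand side is
\[
 xe^{-x^2/2}\left(\int_0^xe^{-t^2/2}\,dt+\int_x^\infty e^{-t^2/2}\,dt\right)
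 =\sqrt{\pi/2}\;xe^{-x^2/2}.
\]
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:tail}}
\label{app:tail}

Write $A=A_0+\Sigma^{1/2}Y$, where $Y$ has independent standard Gaussian
entries, and let $\|\cdot\|$ be the Frobenius norm. If $\sigma_2\ge x$, then
$\sqrt2\,x\le\|A\|\le\|A_0\|+\tau\|Y\|$. Since $\|Y\|^2$ is a chi-square
variable with $mn$ degrees of freedom,
\[
 \Pr(\sigma_2\ge x)\le\exp\bigl(-x^2/\tau^2+O(x)\bigr).
\]
Now let $w$ be a unit eigenvector of $\Sigma$ for $\tau^2$, and let $e$ be any
unit vector in $\R^n$. Then $\sigma_1\ge w^\top Ae$, and $w^\top Ae$ is Gaussian
with variance $\tau^2$. Hence
\[
 \Pr(\sigma_1\ge x)\ge\exp\bigl(-x^2/(2\tau^2)+O(x)\bigr).
\]
Dividing the two bounds and using $\lambda_i(W)=\sigma_i^2$ proves the lemma.
\qed

\section{The central case with a scalar covariance}
\label{app:central}

The following closed form is known; see \cite{KT2001,KT2008} and
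\cite[Theorem~3]{TJKZ}, where it is derived from a Selberg type integral. It
also follows quickly from Theorem~\ref{th:main}.

\begin{theorem}
Suppose that the entries of $A$ are independent $\mathcal{N}(0,1/s)$ variables.
Then, for $x>0$,
\[
 \E[\chi(M_x)]=\frac{\sqrt\pi}{2^{(m+n-3)/2}\,\Gamma(m/2)\,\Gamma(n/2)}
 \int_{\sqrt s\,x}^\infty\sigma^{n-m}e^{-\sigma^2/2}\,\ell(\sigma^2)\,d\sigma,
\]
where $\ell$ is the monic Laguerre polynomial
\[
 \ell(y)=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\binom{n-1}{j}\,j!\;y^{m-1-j}
 =(-1)^{m-1}(m-1)!\,L_{m-1}^{(n-m)}(y).
\]
\end{theorem}

\begin{proof}
By scaling, we may take $s=1$. Since $\|\Phi\|^2=\sigma^2+\|B\|^2$, the density
$p(\Phi)$ is $(2\pi)^{-(m+n-1)/2}e^{-\sigma^2/2}$ times the standard Gaussian
density of $B$. By the Cauchy--Binet formula, the coefficient of $y^{m-1-j}$ in
$\det(yI_{m-1}-BB^\top)$ is $(-1)^j$ times the sum of the squares of all
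$j\times j$ minors of $B$. Each square has mean $j!$, because the $j!$ terms of
a minor are orthonormal random variables. Hence
$\E[\det(yI_{m-1}-BB^\top)]=\ell(y)$. It remains to insert the surface areas
$2\pi^{m/2}/\Gamma(m/2)$ and $2\pi^{n/2}/\Gamma(n/2)$ of the two spheres
in~\eqref{eq:main}.
\end{proof}

\end{document}
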